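# The Field Size Exponent of the Refined Singleton Bound for Coherent Network Error Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a multicast network with $m$ edges in which the maximum flow to each sink node exceeds the rate by a fixed redundancy $\delta\ge1$. Yang, Yeung and Ngai attain the refined Singleton bound, for given local encoding kernels, over every field with more than $|\mathcal T|\binom m\delta=O(m^{\delta+1})$ elements. We show that the order $m^{\delta+1}$ is optimal up to a constant factor, with examples over every finite field. Our main result concerns kernels that may be chosen freely. We construct networks on which every linear network code, over every field of size at most $m^{\delta-\epsilon}$, misses the bound at almost all sink nodes. The worst-case field size needed to attain the bound at a fixed fraction $\theta\in(0,1)$ of the sink nodes is therefore $m^{\delta+o(1)}$. For all the sink nodes, the exponent lies between $\delta$ and $\delta+1$. We also determine how the exponent for a fixed fraction falls when the required distance is lowered. The proof uses the sum-product phenomenon in finite fields.

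**Keywords.** Network error correction, Singleton bound, network MDS code, field size, exponential sums.

## I. Introduction

With coding at the intermediate nodes, a source can multicast at the smallest of the maximum flows to its sink nodes [1]. Linear codes are enough [2], and any field with more elements than there are sink nodes will do [3]. When the links can introduce errors, the known constructions of optimal codes use far larger fields. This paper asks how much of that increase is unavoidable.

### A. Field Size in Network Error Correction

Cai and Yeung [4] proved a Singleton bound for networks. Yang, Yeung and Ngai [6], and independently Zhang [5], refined it to a separate bound for each sink node. Let $\mathcal T$ be the set of sink nodes, $m$ the number of edges, and $\delta$ the common redundancy. The main theorem of [6] starts from arbitrary local encoding kernels over a field of size $q>|\mathcal T|\binom m\delta$ and finds a codebook that meets the refined bound. Matsumoto's construction [7] needs a field of the same size.

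Guang, Fu and Zhang [8] and then Guang and Yeung [9] replaced $\binom m\delta$ by the number of edge sets in a smaller family determined by the topology. The minimum field size is posed as an open problem in [9]. Rank-metric codes [10] give another upper bound, whose exponent is the maximum flow rather than the redundancy. Smaller fields suffice if some distance is given up [8], [11].

Less is known in the other direction. Without errors, a field of size $\Omega(\sqrt{|\mathcal T|})$ can be necessary [12], [13]. Wei and Schwartz [14] and Zhou and Fu [15] obtained lower bounds for network MDS codes on particular topologies. To our knowledge, the published lower bounds are at most linear in $m$.

### B. Paper Outline

We first show that the sufficient condition of [6] is optimal up to a constant factor when the kernels are given.

We then let the designer choose the kernels, the codebook and the field. A field of size $m^{\delta-o(1)}$ can still be necessary, even to meet the bound at a small fraction of the sink nodes. So no refinement of the general upper bound for scalar linear codes can save more than a factor $m^{1+o(1)}$ in the worst case, however large the fixed redundancy is. If any fixed positive fraction of the sink nodes may be left out, the exponent $\delta$ is exact.

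Several ideas in the proof come from elsewhere. The use of sums and products to turn weak independent sources into an almost uniform one is due to Barak, Impagliazzo and Wigderson [18]. Our analytic input is an estimate of Bourgain and Glibichuk [16], which we combine with differencing, as Ostafe does in [17]. Lemma 8 is related to the second-moment hyperplane argument of Gopi, Guruswami and Yekhanin [19].

Section II gives the model and the results that we quote. Section III states our bounds and treats given kernels. Section IV constructs the networks for free kernels, using an equidistribution theorem that is proved in Section V. Section VI lists what remains open.

## II. The Field Size Problem

### A. Problem Formulation

We use the model of [6]. A network is a directed acyclic graph with edge set $\mathcal E$, a source node $s$ and a nonempty set $\mathcal T$ of sink nodes. Each edge carries one symbol of a field $\mathbb F$ with $q$ elements.

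The source places a codeword $\mathbf x\in\mathcal C\subseteq\mathbb F^{n_s}$ on its $n_s$ outgoing edges. The input of every other edge is a linear combination of the outputs of the edges entering its tail. The coefficients are the *local encoding kernels*. The output of an edge $e$ is its input plus an error $z_e$. A sink node $t$ thus receives
$$\mathbf x\mathbf F_{s,t}+\mathbf z\mathbf F_t,$$
where the two matrices depend only on the kernels. Put $r_t=\operatorname{rank}\mathbf F_{s,t}$ and
$$d_{\min,t}=\min\{w_H(\mathbf z):\ \mathbf z\mathbf F_t=(\mathbf x_1-\mathbf x_2)\mathbf F_{s,t}\text{ for some }\mathbf x_1\ne\mathbf x_2\text{ in }\mathcal C\},$$
where $w_H$ is the Hamming weight. A *linear code of rate $\omega$* consists of kernels and a codebook that is an $\omega$-dimensional subspace.

Throughout, $1\le\tau\le\delta$ are fixed integers, and
$$\kappa=\delta-\tau+1.$$
A code *serves* $t$ if $d_{\min,t}\ge\tau+1$. When $\operatorname{maxflow}(s,t)=\omega+\delta$, the case $\tau=\delta$, $\kappa=1$ asks for equality in the refined Singleton bound.

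**Definition 1.** For $0<\theta\le1$, let $Q_\theta(m)$ be the least $Q$ with the following property. For every network with at most $m$ edges and every $\omega\ge1$ such that all maximum flows to the sink nodes are at least $\omega+\delta$, some linear code of rate $\omega$, over some field of size at most $Q$, serves at least $\theta|\mathcal T|$ sink nodes.

### B. Existing Results

**Theorem 1 ([6]).** Let the kernels be given.

1. If $|\mathcal C|=q^\omega$ and $d_{\min,t}>0$, then $d_{\min,t}\le r_t-\omega+1$.
2. If $1\le\omega\le\min_t r_t$ and
$$q>\sum_{t\in\mathcal T}\binom{|\mathcal E|}{r_t-\omega},\tag{1}$$
then some $\omega$-dimensional codebook gives equality at every sink node.

By [3], if $q>|\mathcal T|$ and all maximum flows are at least $r$, there are kernels with $r_t\ge r$ for all $t$.

**Theorem 2 (Bourgain and Glibichuk [16]).** For every $\alpha>0$ there are an integer $k_0\ge3$ and an $\epsilon_0>0$ such that the following holds for every sufficiently large finite field $K$. Let $A_1,\dots,A_{k_0}\subseteq K^*$ satisfy $|A_i|\ge|K|^\alpha$ and $|A_i\cap\lambda K'|\le|A_i|^{4/5}$ for all $\lambda\in K$ and all proper subfields $K'$. Then every nontrivial additive character $\psi$ of $K$ satisfies
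$$\Big|\sum_{a_1\in A_1,\dots,a_{k_0}\in A_{k_0}}\psi(a_1\cdots a_{k_0})\Big|\le|K|^{-\epsilon_0}\prod_i|A_i|.$$

This is [16, Theorem 4], also restated in [17], with $\eta=1/5$, $\varepsilon=1$ and a sufficiently large fixed number of sets.

## III. Bounds on the Field Size

### A. Given Kernels

The count behind (1) has the following routine averaged form.

**Lemma 3.** Given kernels with $r_t\ge\omega+\delta$ for all $t$, some $\omega$-dimensional codebook leaves at most $2|\mathcal T|\binom{|\mathcal E|}{\tau}q^{-\kappa}$ sink nodes unserved.

*Proof.* For a sink node $t$ and a set $\rho$ of $\tau$ edges, let $X$ be the space of all $\mathbf x$ such that $\mathbf x\mathbf F_{s,t}=\mathbf z\mathbf F_t$ for some $\mathbf z$ supported on $\rho$. Its dimension is at most $n_s-r_t+\tau$. A uniformly random $\omega$-dimensional subspace meets $X$ nontrivially with probability at most
$$\frac{|X|-1}{q-1}\cdot\frac{q^\omega-1}{q^{n_s}-1}\le\frac{q^{\tau-\delta}}{q-1}\le2q^{-\kappa}.$$
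Sum over $t$ and $\rho$. ∎

The next theorem shows that (1) has the right order.

**Theorem 4.** Let $\omega,\delta\ge1$ and $r=\omega+\delta$. For every prime power $q$ there are a network and kernels over $\mathbb F$, with $r_t=\operatorname{maxflow}(s,t)=r$ for all $t$ and
$$|\mathcal E|\le4(r+1)(\delta+1)\,q^{1/(\delta+1)},$$
such that every codebook with more than $q^{\omega-1}$ words, linear or not, has $d_{\min,t}\le\delta$ for some $t$. In particular, the right side of (1) is $O_{\omega,\delta}(q)$ and the conclusion of Theorem 1(2) fails.

*Proof.* Let $p$ be the characteristic, and fix a basis of $\mathbb F$ over $\mathbb F_p$. For $1\le b\le p$, consider the set $S$ of elements whose first $j$ coordinates are arbitrary, whose next coordinate lies in $\{0,\dots,b-1\}$, and whose other coordinates vanish. Then $|S|=p^jb$ and $|S-S|\le2|S|$. These sizes run from $1$ to $q$ with consecutive ratios at most $2$. So we may take $q^{1/(\delta+1)}<|S|\le2q^{1/(\delta+1)}$. Put $\Lambda=S-S$ and $I=\{0,\dots,\delta\}$.

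The source sends $x_0,\dots,x_{r-1}$ to a node $u$, which copies them to a node $u'$. For each $(j,\mu)\in I\times\Lambda$ there is one more edge from $u$ to $u'$. Its kernels are zero, and we call its output $f_{j,\mu}$. For each $(k,\lambda)\in I\times(\Lambda\setminus\{0\})$, a sink node receives from $u'$ the $r$ symbols
$$x_k-\sum_{j\in I\setminus\{k\}}\sum_{\mu\in\Lambda}\mu f_{j,\mu},\qquad x_j+\lambda\sum_{\mu\in\Lambda}f_{j,\mu}\quad(j\in I\setminus\{k\}),\qquad x_j\quad(j>\delta).$$
With the symbols in their natural order, every $\mathbf F_{s,t}$ is the identity. There are at most $(r+1)(\delta+1)|\Lambda|$ edges.

If $|\mathcal C|>q^{\omega-1}$, two codewords have a nonzero difference $\mathbf x$ supported on $I$. Since $|S|^{\delta+1}>q$, the box principle, used as in Thue's lemma, gives a nonzero $(\mu_j)\in\Lambda^I$ with $\sum_j\mu_jx_j=0$. Choose $k$ with $\mu_k\ne0$. For each $j\in I\setminus\{k\}$, put the error $x_j/\mu_k$ on the edge $(j,\mu_j)$. At the sink node $(k,\mu_k)$, these at most $\delta$ errors produce exactly $\mathbf x$. ∎

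### B. Free Kernels

The networks of Theorem 4 become easy once their kernels can be changed. Our main result has no such restriction.

**Theorem 5.** Fix $1\le\tau\le\delta$ and $\epsilon>0$. There is $\epsilon'>0$ such that, for every sufficiently large $m$, there are a network with at most $m$ edges and a rate $\omega\le m^\epsilon$ with the following properties.

1. Every sink node has maximum flow $\omega+\delta$.
2. Over every field of size $q\le m^{\tau/\kappa-\epsilon}$, every linear code of rate $\omega$ serves at most $m^{-\epsilon'}|\mathcal T|$ sink nodes.

The proof occupies Sections IV and V.

**Corollary 6.** If $(\delta+1)/2\le\tau\le\delta$, then
$$Q_\theta(m)=m^{\tau/\kappa+o(1)}\quad\text{for each fixed }0<\theta<1,$$
and
$$m^{\tau/\kappa-o(1)}\le Q_1(m)=O(m^{(\tau+1)/\kappa}).$$
For equality in the refined Singleton bound, this gives $Q_\theta(m)=m^{\delta+o(1)}$ and $m^{\delta-o(1)}\le Q_1(m)=O(m^{\delta+1})$.

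*Proof.* Theorem 5 gives the lower bounds. For $\theta<1$, let $q$ be the least power of two with $q^\kappa>2m^\tau/(1-\theta)$. For $\theta=1$, require $q^\kappa>2m^{\tau+1}$ instead. Since $\tau\ge\kappa$, we have $q>m\ge|\mathcal T|$. Take kernels from [3] and apply Lemma 3. ∎

## IV. Construction of the Networks

### A. Outline

A sink node that only reads existing symbols gives the designer no useful new coefficient. We therefore build a fixed core and attach many sink nodes at random. It is enough to show that each fixed code fails at a random sink node with very high probability. A union bound over the codes then finishes the proof.

The core is arranged so that the syndrome of an error is a sum of products of field elements. The designer supplies a list of possible values for each factor, and the sink node selects from these lists.

Such an expression need not be uniform on the syndrome space, because the lists may lie in subfields. We show that at a suitable node of the expression it is close to uniform on an additive subgroup, and that most error positions there share the same subgroup. A second-moment argument then finds $\tau$ errors with linearly dependent syndromes.

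### B. Random Tree Sums

Fix an integer $\Gamma\ge1$, and let $n$ be a large integer with
$$n\le q\le n^\Gamma.$$
Put $V=\mathbb F^\delta$. A subfield $K$ with $|K|\ge n^{1/(4\Gamma)}$ has $[\mathbb F:K]\le4\Gamma^2$. There are thus at most $4\Gamma^2$ such subfields, and their intersection $K_0$ satisfies $[\mathbb F:K_0]\le(4\Gamma^2)!$. In particular, $|K_0|\to\infty$ with $n$.

From now on, $\dim$ denotes dimension over $K_0$, so
$$\dim V\le\ell:=\delta\,(4\Gamma^2)!.$$
All $o(1)$ terms refer to $n\to\infty$ and are uniform in the field and the code.

**Definition 2.** A *period* of a random vector $Y\in V$ is a random $K_0$-subspace $U\subseteq V$, jointly distributed with $Y$, such that the conditional law of $Y$ given $U$ is invariant under translation by $U$.

The zero subspace is always a period. A mixture of $U$-invariant laws is $U$-invariant, so a period may be constructed separately in each case of any conditioning. Given $U$ and the event $Y\in U$, the vector $Y$ is uniform on $U$. By compactness, every $Y$ has a period that maximizes $\mathbb E\dim U$.

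Let $\mathcal B$ be the complete $L$-ary tree of depth $D$. A *random tree sum* on $\mathcal B$ consists of the following data.

- The nodes $u$ have independent labels $\iota_u$, uniform on a finite set.
- Each node $u$ has a vector $h_u\in V$ determined by $u$ and $\iota_u$.
- Each non-root node $u$ has a multiplier $a_u\in\mathbb F$. Given the labels, the multipliers are independent. The law of $a_u$ depends only on $u$, its label and its parent's label, and it gives each value probability at most $1/n$.

Working upward from the leaves, define
$$Y_u=h_u+\sum_{c\text{ child of }u}a_cY_c.\tag{2}$$
For each $u$ and each labeling of the subtree at $u$, fix a period $U_u$ of $Y_u$ with maximum expected dimension. We sample $U_u$ from its conditional law given $Y_u$ and those labels, with fresh randomness for each $u$.

**Theorem 7.** There is $L_0=L_0(\delta,\Gamma)\ge2$ such that, for all $L\ge L_0$ and $0<\eta<1$, there is a depth $D$ with the following property. For large $n$, every random tree sum on $\mathcal B$ has an internal node $v$ such that all distinct children $c,c'$ of $v$ satisfy
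$$\Pr[Y_c\notin U_c]\le\eta,\qquad\Pr[a_cU_c\ne a_{c'}U_{c'}]\le\eta.\tag{3}$$

The proof is given in Section V. The next lemma turns uniformity on a common subgroup into linear dependence.

**Lemma 8.** Let $R$ be a $K_0$-subspace of $V$, where $|K_0|\ge20\tau$. Let $E_1,\dots,E_\tau$ be disjoint finite sets with $\prod_l|E_l|\ge q^\kappa$. Suppose that the vectors $\sigma_e$ are uniform on $R$, that they are pairwise independent within each $E_l$, and that the $\tau$ families $(\sigma_e)_{e\in E_l}$ are independent. Then, with probability at least $1/3$, there are $e_l\in E_l$ such that $\sigma_{e_1},\dots,\sigma_{e_\tau}$ are linearly dependent over $\mathbb F$.

*Proof.* We may assume that $R$ contains $\tau$ vectors independent over $\mathbb F$, since otherwise the conclusion always holds.

Call a tuple in $R^\tau$ a *circuit* if it is dependent over $\mathbb F$ and any $\tau-1$ of its members are independent. For a circuit with $\mathbb F$-span $\Pi$, put $f=[R:R\cap\Pi]$. Put $f=0$ on all other tuples. Then $f\le[V:\Pi]=q^\kappa$. If one argument is uniform on $R$ and the others are fixed, the mean of $f$ is at most $1$, because the fixed arguments determine $\Pi$.

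Let $y_1,\dots,y_\tau$ be independent and uniform on $R$. A proper $K_0$-subspace has density at most $1/|K_0|$. So $y_1,\dots,y_{\tau-1}$ are linearly independent with probability at least $1-\tau/|K_0|$. In that case they form a basis of their span $\Pi$. Each coordinate in this basis is a nonzero $K_0$-linear map on $R\cap\Pi$. Hence at least a fraction $1-\tau/|K_0|$ of $R\cap\Pi$ completes a circuit. It follows that $\mathbb Ef\ge(1-\tau/|K_0|)^2\ge0.9$.

Let $N=\prod_l|E_l|$, and let $Z$ be the sum of $f(\sigma_{e_1},\dots,\sigma_{e_\tau})$ over all $N$ index tuples. Two different index tuples differ in some position $l$. Conditioning on the families other than the $l$th shows that the product of their terms has mean at most $1$. So $\mathbb EZ^2\le N^2+Nq^\kappa\le2N^2$, and
$$\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{0.81}{2}>\frac13.\qquad∎$$

### C. Blocks and Tests

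Fix an integer $k\ge3$ and put $\Gamma=k\tau$. Let $L\ge L_0(\delta,\Gamma)$ be a multiple of $k$, let
$$\eta=\frac1{16L(2\tau)^L},$$
and take $D$ and $\mathcal B$ from Theorem 7. These are all constants. For a large integer $w$, put
$$n=w^{L/k}\ge w,\qquad J=w^{L-1}\ge n^2.$$

A *block* has three kinds of parts.

1. **Registers.** For every node $u$ of $\mathcal B$ and every $i\in\mathbb Z_w$ there is a node $(u,i)$, whose only incoming edge comes from $s$. There are $r_0=|\mathcal B|w$ registers.
2. **Rungs.** Let $x=(u,i)$ be a register with $u$ internal. For each tuple $e=(e_c)\in\mathbb Z_w^L$, indexed by the children $c$ of $u$, there is an edge from $x$ to a new node. This edge is the rung $e$ of $x$.
3. **Rails.** Let $x=(u,i)$ and $y=(c,i')$, where $c$ is a child of $u$. The rail $(x,y)$ is a path that starts at $y$ and visits $2J$ new nodes: mixer $1$, tap $1$, mixer $2$, tap $2$, and so on. List the $J$ rungs of $x$ with $e_c=i'$ in any order, and add an edge from the head of the $j$th to mixer $j$.

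A block has $O(w^2)$ rails and $O(w^{L+1})=O(n^{k+1})$ edges. Every register and every tap has a single incoming edge. The output of that edge is the *symbol* of the node.

A *test* is a set of $r_0$ registers and taps. A *random test* has one of the following types, each with probability $1/3$. All choices are uniform and independent.

- **Type 1.** Choose a rail $(x,y)$. Take all the registers, but replace $y$ by the last tap of this rail.
- **Type 2.** Call positions $1\le j<j'\le J$ *close* if $j'-j<2n$. Choose a rail $(x,y)$ and a close pair. Take all the registers, but replace $x$ and $y$ by taps $j$ and $j'$ of this rail.
- **Type 3.** Choose an internal node $v$, an index $i_0\in\mathbb Z_w$, and a shift $\gamma_u\in\mathbb Z_w$ for each non-root node $u$. Keep the registers of the root. Replace each other register $y=(c,i)$ by a tap, as follows. If the parent of $c$ is $v$, take the last tap of the rail $((v,i_0),y)$. If the parent is $u\ne v$, take a random tap of the rail $((u,i-\gamma_c),y)$.

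In every case, there are edge-disjoint paths from $s$ to the $r_0$ nodes of the test. For types 1 and 3, each replaced register follows its own rail. For type 2, the path through $y$ follows the rail to tap $j$, and the path through $x$ enters the rail at mixer $j'$.

Suppose that the kernels in the block are given, together with a vector of $V$ for each register. Write $h_{u,i}$ for the vector of the register $(u,i)$. The *syndrome* of an assignment $(x_{u,i})$ of symbols to the registers is $\sum x_{u,i}h_{u,i}$.

A test is *singular* if some nonzero assignment, without errors, makes all symbols of the test zero. It is *breached* if some nonzero assignment with zero syndrome does so with errors on at most $\tau$ rungs.

**Lemma 9.** Let $w$ be large and $q^\kappa\le n^{(k-1)\tau}$. For all kernels and all vectors $h_{u,i}$, a random test is singular or breached with probability at least $n^{-5}$.

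*Proof.* **Step 1: the rails.** On a rail $(x,y)$, write $x,y$ also for the symbols of the two registers. Without errors, the symbols of the taps satisfy
$$t_j=\alpha_jt_{j-1}+\beta_jx,\qquad t_0=y,$$
where $\alpha_j,\beta_j$ are determined by the kernels.

If some $\alpha_j=0$, the type 1 test of this rail is singular: give $y$ the symbol $1$ and all other registers the symbol $0$. This test has probability $\Omega(w^{-2})$, which suffices. We may therefore assume that, on every rail,
$$t_j=\alpha_1\cdots\alpha_j(y-p_jx),\qquad p_0=0,\qquad p_j-p_{j-1}=-\frac{\beta_j}{\alpha_1\cdots\alpha_j}.\tag{4}$$

A close pair with $p_j=p_{j'}$ gives a singular test of type 2. A rail has at most $2nJ$ close pairs. If some rail has more than $J/(4n)$ close pairs with equal values, a random test is singular with probability $\Omega(w^{-2}n^{-2})$, which again suffices. Assume that no rail does.

List the positions at which a given value occurs among $p_1,\dots,p_J$. At most $J/(2n)$ of the gaps between successive positions have length at least $2n$, and at most $J/(4n)$ are shorter. So the value occurs at most $1+3J/(4n)\le J/n$ times. In particular, $n\le q\le n^\Gamma$.

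**Step 2: the tree sum.** Take labels in $\mathbb Z_w$ and put $h_u=h_{u,\iota_u}$. For a child $c$ of $u$, let $a_c=p_j$, where $j$ is a uniform position on the rail $((u,\iota_u),(c,\iota_c))$. By Step 1, this is a random tree sum. Let $v$ be the node given by Theorem 7. We condition on the test having type 3 with this $v$, an event of probability at least $1/(3|\mathcal B|)$.

Call a register $(c,i)$ a *hub* if $c$ is a child of $v$. Given such a hub, label $c$ by $i$, and label each node $u$ below $c$ by its parent's label plus $\gamma_u$. The corresponding registers, including the hub, form the *branch* of the hub. Distinct hubs have disjoint branches.

The taps chosen by the test supply multipliers for the nodes below $c$. So (2) defines a vector $Y_{c,i}$, and we sample its period $U_{c,i}$ as in Section IV-B. Given the shifts, the pairs $(Y_{c,i},U_{c,i})$ are independent.

Let $e$ be a rung of $(v,i_0)$ and $c$ a child of $v$. If $e$ has position $j$ on the rail $((v,i_0),(c,e_c))$, put $p^+_{e,c}=p_j$ and $p^-_{e,c}=p_{j-1}$. Define
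$$\sigma_e=\sum_{c\text{ child of }v}(p^+_{e,c}-p^-_{e,c})\,Y_{c,e_c}.\tag{5}$$

**Step 3: a common subgroup.** Fix distinct children $c_1,c_2$ of $v$. Independently choose a uniform $i\in\mathbb Z_w$ and a uniform position $j$ on the rail $((v,i_0),(c_1,i))$, and put $R=p_jU_{c_1,i}$. Define $R'$ from $c_2$ in the same way. Call a rung $e$ *good* if, for every child $c$ of $v$,
$$Y_{c,e_c}\in U_{c,e_c},\qquad p^+_{e,c}U_{c,e_c}=p^-_{e,c}U_{c,e_c}=R,\qquad p^+_{e,c}\ne p^-_{e,c}.\tag{6}$$

Let $e$ be an independent uniform rung. For each $c$, the index $e_c$ is uniform, and given $e_c$ the position of $e$ on the rail is uniform. The labels below $c$ are independent and uniform, because the shifts are. So (3) applies, with $i_0$ as the label of $v$. We compare $c$ with $R$ when $c\ne c_1$, and with $R'$ when $c=c_1$.

The event $R\ne R'$ has probability at most $\eta$. For each $c$, the failure probabilities are at most:

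- $\eta$ for $Y_{c,e_c}\in U_{c,e_c}$;
- $\eta$ for the comparison involving $p^+_{e,c}$;
- $\eta+1/J$ for the comparison involving $p^-_{e,c}$;
- $1/(4n)+1/J$ for $p^+_{e,c}\ne p^-_{e,c}$, by Step 1.

Thus $e$ fails to be good with probability at most $(3L+1)\eta+o(1)\le4L\eta$. By Markov's inequality, with probability at least $1/2$ the number of rungs that are not good is at most
$$8L\eta w^L=\tfrac12\big(w/(2\tau)\big)^L.$$

Fix disjoint sets $I_1,\dots,I_\tau\subseteq\mathbb Z_w$, each of size at least $w/(2\tau)$. Let $E_l$ be the set of good rungs in $I_l^L$. On the event just described, $|E_l|\ge\frac12(2\tau)^{-L}n^k\ge n^{k-1}$, so $\prod_l|E_l|\ge q^\kappa$.

Now condition on $i_0$, the shifts, the choices defining $R$ and $R'$, all the $U_{c,i}$, and all the indicators of the events $Y_{c,i}\in U_{c,i}$. This determines the good rungs. The vectors $Y_{c,i}$ remain independent, and those with indicator $1$ are uniform on $U_{c,i}$.

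For a good rung, (6) shows that $(p^+_{e,c}-p^-_{e,c})U_{c,e_c}$ is contained in $R$ and has at least $|R|$ elements. So every term of (5) is uniform on $R$. Two different rungs each use a hub that the other does not, so the vectors $\sigma_e$ of good rungs are pairwise independent and uniform on $R$. Different sets $E_l$ use disjoint sets of hubs.

Lemma 8 now applies. With conditional probability at least $1/3$, there are rungs $e^{(l)}\in E_l$ and scalars $\lambda_l\in\mathbb F$, not all zero, with
$$\sum_l\lambda_l\sigma_{e^{(l)}}=0.\tag{7}$$

**Step 4: the errors.** For each $l$ and each child $c$ of $v$, give the hub $(c,e^{(l)}_c)$ the symbol $\lambda_l(p^+_{e^{(l)},c}-p^-_{e^{(l)},c})$. Give every other register in its branch the symbol of its parent in the branch, times its multiplier. Give all remaining registers the symbol zero.

These hubs are distinct, so the assignment is nonzero by (6). Its syndrome is the left side of (7), by (2) and (5).

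On the rung $e^{(l)}$, put the error $\lambda_l$ times the kernel of that rung. The rung then behaves as if $(v,i_0)$ had the symbol $\lambda_l$. By (4), the error cancels the symbol of the hub at the last tap of each rail that the rung feeds. Every other tap of the test lies on a rail without errors and satisfies $y=p_jx$. The root registers are zero. All symbols of the test therefore vanish.

The test is breached with probability at least $1/(18|\mathcal B|)\ge n^{-5}$. ∎

### D. Proof of Theorem 5

Attach $\kappa n^6$ blocks to $s$, and divide them into $\kappa$ batches of $n^6$ blocks. Put
$$r=n_s=\kappa n^6r_0=O(n^7),\qquad\omega=r-\delta.$$
Add $n^{k+8}$ sink nodes. Each independently chooses a random test in every block, and receives one edge from each node of each chosen test. Every maximum flow equals $r$. The network has $O(n^{k+15})\le n^{k+16}$ edges.

A *configuration* consists of a field with $q^\kappa\le n^{(k-1)\tau}$, the kernels inside the blocks, and an $r\times\delta$ matrix $H$. The rows of $H$ serve as the vectors of the registers. Every linear code of rate $\omega$ over such a field gives a configuration with $\mathcal C=\{\mathbf x:\mathbf xH=0\}$. Each node in a block has at most two incoming edges, so the total number of configurations, over all these fields, is
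$$\exp\big(O(n^{k+7}\log n)\big).\tag{8}$$

Call a sink node *spared* if, in some batch, none of its tests is singular or breached. This depends only on the configuration and the tests.

A sink node $t$ that is not spared is not served, whatever the kernels of its incoming edges are. If one of its tests is breached, extend the corresponding assignment by zero on the other blocks. This gives a nonzero codeword that at most $\tau$ errors make invisible at $t$. Otherwise, $t$ has singular tests in $\kappa$ different blocks. Then $r_t\le r-\kappa=\omega+\tau-1$, and Theorem 1(1) gives $d_{\min,t}\le\tau$.

Fix a configuration. By Lemma 9, the sink nodes are spared independently, each with probability at most
$$\kappa(1-n^{-5})^{n^6}\le\kappa e^{-n}.$$
The probability that at least $n^{k+7}$ of them are spared is at most
$$\binom{n^{k+8}}{n^{k+7}}(\kappa e^{-n})^{n^{k+7}}\le(en\kappa e^{-n})^{n^{k+7}}\le\exp(-n^{k+8}/2).$$
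By (8), there is a choice of tests for which every configuration spares less than a fraction $1/n$ of the sink nodes.

Finally, choose $k$ so large that
$$\frac{k-1}{k+16}\cdot\frac\tau\kappa>\frac\tau\kappa-\epsilon,\qquad\frac8{k+16}<\epsilon.$$
Given a large $m$, take the largest $w$ with $n^{k+16}\le m$. Then $n=(1-o(1))m^{1/(k+16)}$, and the theorem holds with $\epsilon'=1/(k+17)$. ∎

## V. Proof of Theorem 7

We show that a vector lying outside its period creates a larger period higher in the tree. Dimensions are at most $\ell$, so this cannot happen everywhere.

### A. Creating a New Period

A *piece* is a set $B\subseteq\mathbb F$ together with a subfield $K$, such that:

- $B\subseteq\lambda K+\mu$ for some $\lambda\ne0$ and $\mu$ in $\mathbb F$;
- $|B|\ge n^{1/(4\Gamma)}$;
- $|B\cap(\lambda'K'+\mu')|\le|B|^{3/4}$ for all proper subfields $K'$ of $K$ and all $\lambda',\mu'\in\mathbb F$.

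The field of a piece contains $K_0$, and there are at most $4\Gamma^2$ possibilities for it.

**Lemma 10.** Every set $A\subseteq\mathbb F$ with $|A|\ge\sqrt n$ contains a piece.

*Proof.* Among the pairs $(B,K)$ with $\emptyset\ne B\subseteq A$ that satisfy the first condition, maximize $\log|B|/\sqrt{\log|K|}$. Comparison with $(A,\mathbb F)$ gives
$$\sqrt{\log|B|}\ge\frac{\log|B|}{\sqrt{\log|K|}}\ge\frac{\log|A|}{\sqrt{\log q}}\ge\sqrt{\frac{\log n}{4\Gamma}}.$$
This is the second condition. A proper subfield $K'$ has $\log|K'|\le\frac12\log|K|$. By maximality, $|B\cap(\lambda'K'+\mu')|\le|B|^{1/\sqrt2}\le|B|^{3/4}$. ∎

**Lemma 11.** There are integers $d\ge2$ and $M\ge1$, depending only on $\delta$ and $\Gamma$, such that the following holds for large $n$. Let $R$ be a $K_0$-subspace of $V$. For $j\le M$ and $i\le d$, let $y_{j,i}\in V$, and let $A_{j,i}\subseteq\mathbb F^*$ be such that $A_{j,i}\cup\{0\}$ is an additive group. Suppose that, for every $j$,
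$$\pi y_{j,d}\notin R\quad\text{for all }\pi\in A_{j,1}\cdots A_{j,d}.\tag{9}$$
Let $a_{j,i}\in A_{j,i}$ be independent random elements, each taking any value with probability at most $2/n$. Put
$$P_j=\sum_{i=1}^da_{j,1}\cdots a_{j,i}\,y_{j,i}.\tag{10}$$
Then $P_1+\dots+P_M$ has a period $W$ with $\Pr[W\not\subseteq R]\ge1/2$.

*Proof.* Take $k_0$ from Theorem 2 with $\alpha=1/(8\Gamma^2)$, and put $d=4\Gamma^2k_0$. The constant $M$ is chosen in Step 3.

**Step 1: conditioning.** The law of each $a_{j,i}$ is a mixture of uniform laws on sets of size $\lfloor n/2\rfloor$. Indeed, these are the extreme points among laws whose atoms are at most $1/\lfloor n/2\rfloor$. By Lemma 10, each such set splits into pieces and a remainder of fewer than $\sqrt n$ elements. Outside an event of probability $o(1)$, we may therefore condition so that the $a_{j,i}$ are independent and uniform on pieces $B_{j,i}\subseteq A_{j,i}$.

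Fix $j$ and omit it from the notation. Some set $S$ of $k_0$ positions has pieces with the same field $K$. For $i\in S$, choose $\mu_i\in B_i$ and a nonzero difference $\lambda_i$ of two elements of $B_i$. Then $\lambda_i\in A_i$, and
$$a_i=\lambda_ib_i+\mu_i\quad\text{with }b_i\in K.$$

Condition also on the $a_i$ with $i\notin S$. Put $\hat a_i=\lambda_i$ for $i\in S$ and $\hat a_i=a_i$ otherwise. The vector $P$ is affine in each $b_i$, and its coefficient of $\prod_{i\in S}b_i$ is
$$g=\sum_{i=\max S}^d\hat a_1\cdots\hat a_i\,y_i.$$
If $d\in S$, then $g\notin R$ by (9). If $d\notin S$, changing $a_d$ to another value $a_d'$ changes $g$ by $\hat a_1\cdots\hat a_{d-1}(a_d'-a_d)y_d$. This vector is outside $R$ by (9). So, given the other multipliers, at most one value of $a_d$ puts $g$ in $R$.

After discarding another event of probability $o(1)$, we have fixed vectors $g_1,\dots,g_M\notin R$, and the $P_j$ are still independent.

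**Step 2: cancellation.** Again omit $j$. Let $\xi$ be an additive character of $V$ that is nontrivial on $K_0g$. Then $\psi(\lambda)=\xi(\lambda g)$ is a nontrivial character of $K$. Let $b_i'$ be independent copies of the $b_i$. Applying the Cauchy–Schwarz inequality once in each variable gives
$$|\mathbb E\,\xi(P)|^{2^{k_0}}\le\mathbb E\,\psi\Big(\prod_{i\in S}(b_i-b_i')\Big).$$

Fix the $b_i'$. Some difference is zero with probability at most $k_0n^{-1/(4\Gamma)}$. The nonzero values of $b_i-b_i'$ form a subset of $K^*$ of size $|B_i|-1\ge|K|^\alpha$. This subset meets each dilate of a proper subfield in at most $|B_i|^{3/4}\le(|B_i|-1)^{4/5}$ points.

Theorem 2 applies. For some $\epsilon_1=\epsilon_1(\Gamma)>0$, it gives
$$|\mathbb E\,\xi(P_j)|\le n^{-\epsilon_1}\quad\text{whenever }\xi\text{ is nontrivial on }K_0g_j.\tag{11}$$

**Step 3: the period.** Put $M_0=\lceil2\Gamma\delta/\epsilon_1\rceil$ and $M=\ell M_0$. For $I\subseteq\{1,\dots,M\}$, let $W_I$ be the $K_0$-span of the $g_j$ with $j\in I$. Choose a minimal nonempty $I$ with $|I|\ge M_0\dim W_I$. Such a set exists because the full set satisfies the inequality. Note that $W_I\not\subseteq R$.

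By minimality, every proper $K_0$-subspace of $W_I$ contains $g_j$ for at most $M_0(\dim W_I-1)$ indices $j\in I$. It therefore misses at least $M_0$ of them.

If $\xi$ is nontrivial on $W_I$, then $\{y\in W_I:\xi\text{ is trivial on }K_0y\}$ is such a proper subspace. By (11) and independence,
$$|\mathbb E\,\xi(P_1+\dots+P_M)|\le n^{-\epsilon_1M_0}\le|V|^{-2}.$$

Let $\nu$ be the conditional law of the sum, and let $\bar\nu$ be its average over translations by $W_I$. Fourier inversion gives $|\nu-\bar\nu|\le|V|^{-2}$ at every point. Hence $\nu$ dominates the measure $\max(\bar\nu-|V|^{-2},0)$, which is $W_I$-invariant and has mass at least $1-|V|^{-1}$.

Put $W=W_I$ on this part of the law. Put $W=0$ on the rest and on the discarded events. Then $W$ is a period, and $W\not\subseteq R$ with probability $1-o(1)$. ∎

### B. Finding the Node

Take $d$ and $M$ from Lemma 11, and put $L_0=M+1$ and $\vartheta=1/(2M(d+1))$. Given $\eta$, choose $\zeta>0$ with
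$$5\zeta\le\eta,\qquad(8+5M/\vartheta)\zeta<\eta^M.\tag{12}$$
Put $D=d(\lceil\ell/\zeta\rceil+1)$.

**Step 1: a part of the tree with little growth.** Let $\phi_u=\mathbb E\dim U_u\in[0,\ell]$, where the expectation includes the labels. Start at the root. While the current node has a descendant within distance $d$ whose value of $\phi$ is smaller by more than $\zeta$, move to that descendant.

There are at most $\ell/\zeta$ moves. So we stop at a node $o$ of depth at most $D-d$ such that $\phi_b\ge\phi_o-\zeta$ for all descendants $b$ within distance $d$.

For such a $b$, let $\pi_b$ be the product of the multipliers on the path from $o$ to $b$, including $a_b$ and excluding $a_o$. Put $R_b=\pi_bU_b$. Since $\Pr[\pi_b=0]\le d/n$, for large $n$ we have
$$\mathbb E\dim R_b\ge\phi_o-2\zeta.\tag{13}$$

Let $b,b'$ be two such descendants with disjoint subtrees. Condition on the labels, on $U_b$ and $U_{b'}$, and on all multipliers that are not strictly below $b$ or $b'$. Then $Y_o$ is a constant plus the independent vectors $\pi_bY_b$ and $\pi_{b'}Y_{b'}$. So $R_b+R_{b'}$ is a period of $Y_o$ for each labeling, and $\mathbb E\dim(R_b+R_{b'})\le\phi_o$. With (13), this gives
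$$\Pr[R_b\ne R_{b'}]\le\mathbb E\big[2\dim(R_b+R_{b'})-\dim R_b-\dim R_{b'}\big]\le4\zeta.\tag{14}$$

**Step 2: vectors lie in their periods.** Let $c_0,\dots,c_M$ be distinct children of $o$. We claim that, for some $j\ge1$, every node $b$ below $c_j$ at distance $d$ from $o$ has $\Pr[Y_b\notin U_b]\le\eta$.

Suppose not. Choose a counterexample $b_j$ below $c_j$ for each $j=1,\dots,M$, and put $R=R_{c_0}$. Let $a_{j,1},\dots,a_{j,d}$ be the multipliers on the path from $o$ to $b_j$. Let $\mathcal F$ record:

- the labels;
- the periods $U_{c_0},U_{b_1},\dots,U_{b_M}$;
- all multipliers other than the $a_{j,i}$ and those strictly below $c_0$.

Given $\mathcal F$, we have
$$Y_o=\text{constant}+a_{c_0}Y_{c_0}+P_1+\dots+P_M,\tag{15}$$
where $P_j$ has the form (10) with $y_{j,d}=Y_{b_j}$. The $a_{j,i}$ remain independent, with the laws prescribed by the labels. The vector $a_{c_0}Y_{c_0}$ is independent of them, and its law is $R$-invariant.

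Let $\mathcal A$ be the event that, for every $j\ge1$,
$$Y_{b_j}\notin U_{b_j}\qquad\text{and}\qquad\Pr[\pi_{b_j}=0\text{ or }R_{b_j}\ne R\mid\mathcal F]\le\vartheta.$$
The first conditions concern disjoint subtrees, so they are independent. By (14) and Markov's inequality, each second condition fails with probability at most $5\zeta/\vartheta$. Thus (12) gives
$$\Pr[\mathcal A]\ge\eta^M-5M\zeta/\vartheta>8\zeta.\tag{16}$$

Fix a value of $\mathcal F$ in $\mathcal A$. The set $K_j=\{\lambda\in\mathbb F:\lambda U_{b_j}\subseteq U_{b_j}\}$ is a subfield. The set
$$G_j=\{\pi\ne0:\pi U_{b_j}=R\}$$
is a coset of $K_j^*$, and it contains $a_{j,1}\cdots a_{j,d}$ with probability at least $1-\vartheta$.

By fixing all factors but one suitably, we obtain cosets $A_{j,i}$ of $K_j^*$ with $\Pr[a_{j,i}\in A_{j,i}]\ge1-\vartheta$. Since $(d+1)\vartheta<1$, some outcome has every $a_{j,i}\in A_{j,i}$ and the product in $G_j$. Hence $A_{j,1}\cdots A_{j,d}=G_j$. As $Y_{b_j}\notin U_{b_j}$, condition (9) holds. Also, each $A_{j,i}\cup\{0\}$ is an additive group.

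With probability at least $1/2$, all $Md$ multipliers lie in their cosets. Conditional on this, they are independent and their atoms are at most $2/n$. Lemma 11 then supplies a period $W$ of $P_1+\dots+P_M$. Put $W=0$ in all other cases, including outside $\mathcal A$.

By (15), $R+W$ is a period of $Y_o$ for each labeling. It is larger than $R$ with probability at least $\Pr[\mathcal A]/4$. By (13) and (16),
$$\phi_o\ge\mathbb E\dim(R+W)\ge\phi_o-2\zeta+\tfrac14\Pr[\mathcal A]>\phi_o.$$
This contradiction proves the claim.

**Step 3: the choice of $v$.** Take $j$ from the claim, and let $v$ be a node in the subtree at $c_j$, at distance $d-1$ from $o$. Its children satisfy the first inequality of (3). For each child $c$ we have $R_c=\pi_va_cU_c$. By (14) and (12), distinct children satisfy
$$\Pr[a_cU_c\ne a_{c'}U_{c'}]\le4\zeta+d/n\le\eta$$
for large $n$. This proves Theorem 7. ∎

## VI. Concluding Remarks

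For fixed redundancy $\delta$, we have determined the field size exponent of the refined Singleton bound in two settings. It is $\delta+1$ when the kernels are given and all sink nodes must meet the bound. It is $\delta$ when the kernels are free and a fixed fraction $\theta\in(0,1)$ must meet it.

For free kernels and all sink nodes, we prove only that the exponent lies in $[\delta,\delta+1]$. We expect the answer to be $\delta$, because a single edge belongs to the error pattern in only $O(|\mathcal T|m^{\delta-1})$ of the constraints. This count is not a proof, since changing the kernels at an edge also changes how the message reaches the sink nodes.

Theorem 5 concerns scalar linear codes with linear codebooks, and its networks have a slowly growing rate. We do not know whether the same exponent holds for bounded rate, for vector linear codes, or for nonlinear codes.
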